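\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ca}{\mathcal A}
\newcommand{\cd}{\mathcal D}
\newcommand{\ch}{\mathcal H}
\newcommand{\cj}{\mathcal J}
\newcommand{\cz}{\mathcal Z}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bc}{\mathbb C}
\newcommand{\g}{\gamma}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ty}[1]{\mathrm{#1}}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Fermions with couplings of arbitrary range]
{Fermions with couplings of arbitrary range and the type of their
temperature states}
\author{Claude}
\date{Autonomous unpublished manuscript}

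\begin{abstract}
We study the von Neumann algebras generated by the KMS states of Fermion
systems whose couplings have neither symmetry nor spatial decay. We assume
only that the terms of the Hamiltonian are even and of bounded degree, and
that the total strength of the couplings at a site is uniformly bounded. We
prove that a factorial KMS state is either quasi--equivalent to the trace, or
of type $\ty{III}_\lambda$ with $\lambda$ bounded away from zero. The first
case is impossible unless the couplings are square summable. In the second,
$\lambda=1$ if the strength of the couplings vanishes at infinity. Barreto and
Fidaleo excluded the type $\ty{III}_0$ for translation covariant states of
systems with stationary disorder. Here it is excluded for every realization of
the couplings and every KMS state. The bound on the couplings cannot be
replaced by an $\ell^q$ bound for any $q>1$. For ergodic disorder we also show
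that, almost surely, all the phases have the same type, which is determined by
the Arveson spectrum of the dynamics.
\end{abstract}

\maketitle

\section{introduction}

The equilibrium states of an infinite quantum system are the KMS states of its
time evolution. Each pure phase generates a factor, and a basic problem is to
locate this factor in Connes' classification \cite{C1}. For homogeneous
systems, the work of Hugenholtz, St\o rmer, Araki, and Herman and Longo
\cite{Hu,St,A1,HL} explains why one finds the types $\ty{III}_\lambda$,
$0<\lambda\le1$, and not the type $\ty{III}_0$. The mechanism is a group of
symmetries which preserves the state and acts in an asymptotically Abelian way.

A sample of a disordered system has no such symmetry. When the disorder is
stationary, the translations can be restored on the larger algebra
$\ca\otimes L^\infty(\Omega,\mu)$, where $(\Omega,\mu)$ is the space of the
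couplings. Barreto and Fidaleo followed this route for spins \cite{BF1} and for
Fermions \cite{BF2}. By \cite[Theorem 6.6]{BF2}, only factors of type
$\ty{III}_\lambda$, $0<\lambda\le1$, occur in a translation invariant KMS state
of the larger algebra which is normal on $L^\infty(\Omega,\mu)$. If the center
reduces to $L^\infty(\Omega,\mu)$, then $\lambda$ is not random. This leaves out
non stationary couplings. Even for stationary ones, it leaves out the states
which do not belong to a translation covariant family.

In the absence of symmetry, the published results known to us rely on a special
structure of the state. Product states are covered by the theory of Araki and
Woods \cite{AW}, and quasi--free states reduce to them \cite{PS}. For product
measures, a uniform bound on the marginals rules out the types $\ty{II}_\infty$
and $\ty{III}_0$; see Berendschot and Vaes \cite{BV} and their account of the
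work of Orey. For quantum Markov states, Fidaleo and Mukhamedov \cite{FM} treat
the periodic case and point out the general one as an open problem.

In the present paper we assume no symmetry, no geometry and no structure of the
state. We consider Hamiltonians $H=\sum_XJ_X\g_X$, where the $\g_X$ are even
monomials of degree at most $k$ in countably many Majorana operators, and
\[
g:=\sup_x\sum_{X\ni x}|J_X|<\infty .
\]
This class contains the few--body interactions of summable decay on any
lattice, as well as systems made of arbitrarily large mean field clusters. Our
main result (Theorem \ref{main}) is that a factorial KMS state at inverse
temperature $\beta\ne0$ generates either the hyperfinite $\ty{II}_1$ factor, or
the injective $\ty{III}_\lambda$ factor with
\[
e^{-C|\beta|g_\infty}\le\lambda\le1,\qquad
g_\infty:=\limsup_{x\to\infty}\sum_{X\ni x}|J_X| .
\]
Here $C$ depends only on $k$ and on an upper bound for $|\beta|g$. The first
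case occurs exactly when the local fields are square summable in the
representation of the state, and never when $\sum_XJ_X^2=\infty$.

The lack of decay is the main obstacle. The type is then not a property of the
couplings alone: it can pass from $\ty{II}_1$ to $\ty{III}$ as the temperature
is lowered. Moreover, no clustering estimate is available to fix the scale of
the energy fluctuations. We therefore treat all scales at once, by means of an
integration by parts formula in the KMS state.

The model for this formula is the criterion for the regularity of a law in
Malliavin calculus \cite{Nu}. There one integrates by parts along
$\nabla H/|\nabla H|^2$, and bounds the divergence by commuting annihilators
and creators. To carry this out for Fermions we use a higher order form of the
Lieb--Robinson argument \cite{LR}, and a reverse Poincar\'e inequality in the
spirit of the Bogoliubov inequality (cf.\ \cite{MW}). A related lower bound on
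variances in Gibbs states of short range Hamiltonians is proved in \cite{AAKS}.

Sections \ref{model} and \ref{fields} contain the estimates which do not
involve a state, and Section \ref{states} the integration by parts. In Section
\ref{spectral} we deduce the periodicity of the flow of weights. Section
\ref{types} contains the main theorem. There we also return to the abstract
setting of \cite{BF2}, remove both the invariance of the state and the
assumption on its center, and identify $\lambda$ (Theorem \ref{stat}). Section
\ref{examples} treats concrete models, including those which show the sharpness
of the condition $g<\infty$.

\section{the description of the model}
\label{model}

Let $I$ be a countably infinite set. The CAR algebra $\ca$ is generated by
selfadjoint elements $\g_x$, $x\in I$, with $\{\g_x,\g_y\}=2\delta_{xy}$. For
Fermions on $\bz^d$ one takes $I=\bz^d\times\{1,2\}$, with annihilators
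$a_j=(\g_{j,1}+i\g_{j,2})/2$. We denote by $\Theta$ the parity automorphism, by
$\tr$ the tracial state, and by a subscript $+$ the even part of a graded
algebra. An element is \emph{local} if it lies in the algebra generated by
finitely many $\g_x$. Inner products are linear in the second variable.

For a finite set $X\subset I$ of even cardinality, let $\g_X$ be a selfadjoint
unitary multiple of $\prod_{x\in X}\g_x$. We fix real couplings $J_X$, which
vanish unless $|X|$ is even and $2\le|X|\le k$, and we assume
\begin{equation}\label{hyp}
g:=\sup_xg_x<\infty,\qquad\text{where}\quad g_x:=\sum_{X\ni x}|J_X| .
\end{equation}
Put $g_\infty:=\inf_\Lambda\sup_{x\notin\Lambda}g_x$ and
$H_\Lambda:=\sum_{X\subset\Lambda}J_X\g_X$, with $\Lambda$ finite. The usual
commutator expansion (\cite[Theorem 6.2.4]{BR}; see \cite{AM} for Fermion
lattice systems) gives a strongly continuous even dynamics
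$\tau_s=\lim_\Lambda\Ad e^{isH_\Lambda}$. Its generator is denoted by $\delta$.

Until the end of Section \ref{spectral} we normalize $g\le1$, and consider
inverse temperatures with $0<|\beta|\le\beta_0$. The letters $C,c$ denote
positive constants which depend only on $k$ and $\beta_0$. A constant $C_\eps$
may also depend on a parameter $\eps\in(0,1]$. The \emph{Schur norm} of a matrix
with nonnegative entries is the supremum of its row and column sums. It is
submultiplicative, and dominates the operator norm on $\ell^2$.

Let $\theta_x$ be the automorphism which changes the sign of $\g_x$ and fixes
the other generators. Put
\[
D_x:=\tfrac12(\mathrm{id}-\theta_x),\qquad D_S:=\prod_{x\in S}D_x,\qquad
\theta_S:=\prod_{x\in S}\theta_x .
\]
The $D_S$ are commuting contractive projections. The \emph{local fields} are
\[
h_S:=\sum_{X\supset S}J_X\g_X\quad(S\ne\emptyset),\qquad h_x:=h_{\{x\}} .
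\]
Thus $D_Th_S=h_{S\cup T}$, and $h_S=0$ if $|S|>k$. Summation indices $S,T$ run
over the nonempty sets with at most $2k$ elements. By a \emph{polynomial} we
mean a sum $P=\sum c_X\g_X$ over even sets with $|X|\le2k$, such that
$\sum|c_X|<\infty$. Polynomials belong to the domain of $\delta$.

For even $X$ and any $b\in\ca$ we have $\g_Xb=\theta_X(b)\g_X$. Expanding
$\theta_X=\prod_{x\in X}(1-2D_x)$, we obtain for every polynomial $P$
\begin{equation}\label{comm}
[P,b]=\sum_S(-2)^{|S|}(D_Sb)(D_SP).
\end{equation}
In particular,
\begin{equation}\label{der}
[\g_x,P]=2\g_xD_xP,\qquad \delta(\g_x)=-2i\g_xh_x,\qquad
\delta(h_S)=i\sum_T(-2)^{|T|}h_{S\cup T}h_T .
\end{equation}
We also have $\|[\g_X,b]\|\le2\sum_{y\in X}\|D_yb\|$, and
$\{\g_y,b\}=2(D_yb)\g_y$ when $b$ is odd.

\begin{lem}\label{lr}
The matrices $\|D_S\tau_s(\g_x)\|$ and $\|D_S(\tau_s(\g_x)-\g_x)\|$, indexed by
$S$ and $x$, have Schur norm at most $e^{C|s|}$ and $C|s|e^{C|s|}$,
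respectively.
\end{lem}

\begin{proof}
Let $a(s)=\Ad e^{isH_\Lambda}(\g_x)$, say for $s\ge0$, and
$u_S(s)=\|D_Sa(s)\|$. By iterating the rule
$D_y[H,a]=[D_yH,a]+[\theta_yH,D_ya]$, we get
\[
\frac{d}{ds}D_Sa=i\sum_{U\subset S}
[\theta_{S\setminus U}D_UH_\Lambda,\,D_{S\setminus U}a].
\]
The term $U=\emptyset$ generates a group of isometries. Duhamel's formula then
gives $u(s)\le u(0)+\int_0^sKu(s')\,ds'$ entrywise, where
\[
(Ku)_S:=2\sum_{\emptyset\ne U\subset S}\ \sum_{X\supset U}|J_X|
\sum_{y\in X}u_{(S\setminus U)\cup\{y\}} .
\]
The set $S'=(S\setminus U)\cup\{y\}$ is nonempty and $|S'|\le|S|$, so the
system is closed. The row sums of $K$ are at most $2k4^k$. Given $S'$, there
are at most $2k$ choices for $y$ and two for $S\setminus U$. The sets $X\ni y$
have total weight at most $1$, and each has at most $2^k$ subsets $U$. Hence
the column sums are at most $8k2^k$.

By iteration, $u_S(s)\le e^{sK}(S,\{x\})$, and this persists as
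$\Lambda\uparrow I$. The first bound follows. For the second, the entries with
$S\ne\{x\}$ are dominated by those of $e^{sK}-1$, and the remaining ones by
$\|\tau_s(\g_x)-\g_x\|\le2s$.
\end{proof}

Let $f_\eps$ be the centered Gaussian density with variance $\eps^2$, and put
\[
b_x:=\int f_\eps(s)\tau_s(\g_x)\,ds .
\]
These elements are odd, selfadjoint, and entire for $\tau$. Below, $\eta$
denotes a vector in an arbitrary representation of $\ca$.

\begin{cor}\label{smooth}
For every polynomial $P$,
\[
\sum_x\|[b_x,P]\eta\|^2+\eps^{-2}\sum_x\|[b_x-\g_x,P]\eta\|^2
\le C\sum_S\|(D_SP)\eta\|^2 .
\]
The matrices $\|\{b_x,\g_y\}\|$, $\|\{b_x,b_y\}\|$ and
$\|\{\tau_{i\beta/2}(b_x),\tau_{-i\beta/2}(b_y)\}\|$ have Schur norm at most
$C_\eps$.
\end{cor}

\begin{proof}
By Lemma \ref{lr}, the matrices $\|D_Sb_x\|$ and $\|D_S(b_x-\g_x)\|$ have Schur
norm at most $C$ and $C\eps$. Now use \eqref{comm}. For the second assertion,
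use $\tau_w(b_x)=\int f_\eps(s-w)\tau_s(\g_x)\,ds$ and
$\|\{\tau_s(\g_x),\tau_{s'}(\g_y)\}\|=2\|D_y\tau_{s-s'}(\g_x)\|$.
\end{proof}

\section{the square sum of the local fields}
\label{fields}

We now define the operator which plays the role of $|\nabla H|^2$. The
symmetric matrix $\kappa(x,y):=\sum_{X\ni x,y}|J_X|$ has Schur norm at most
$k$. For a finite set $V\subset I$, put
\[
p:=\sum_{n\ge0}(\kappa/2k)^n1_V,\qquad p_S:=\sum_{x\in S}p_x .
\]
Then $p\in\ell^1(I)$, $1_V\le p\le2$, and $\kappa p\le2kp$. Define
\[
G:=\sum_Sp_Sh_S^2,\qquad \|\eta\|_G^2:=\langle\eta,G\eta\rangle .
\]
The operator $G$ is a positive polynomial, and it increases with $V$. None of
our constants depends on $V$. Since $p_S$ increases with $S$, and $h_S=0$ for
$|S|>k$, we have
\begin{equation}\label{union}
\sum_{S,T}p_S\|h_{S\cup T}\eta\|^2+
\sum_{S,T,T'}p_S\|h_{S\cup T\cup T'}\eta\|^2\le C\|\eta\|_G^2 .
\end{equation}

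\begin{lem}\label{G}
The following estimates hold.
\begin{itemize}
\item[(i)] $\sum_T\|(D_TG)\eta\|^2\le C\|\eta\|_G^2$.
\item[(ii)] $|\langle\eta',\delta(G)\eta\rangle|\le C\|\eta'\|_G\|\eta\|_G$.
\item[(iii)] $\sum_xp_x\|\tau_s(\delta^2(\g_x))\eta\|^2
\le Ce^{C|s|}\|\eta\|_G^2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For each $T$ choose $y=y_T\in T$. Splitting $h_S$ into its even and odd
parts under $\theta_y$, we find
\[
D_y(h_S^2)=\{D_yh_S,(1-D_y)h_S\}
=\sum_{X\supset S\cup\{y\}}J_X\,\g_X\,(1+\theta_X)(1-D_y)h_S .
\]
Now apply $D_{T\setminus\{y\}}$. Note that $D_x(\g_Xa)$ equals $\g_XD_xa$ if
$x\notin X$, and $\g_X(1-D_x)a$ if $x\in X$. So the term indexed by $X$ becomes
$J_X\g_X$ times a linear combination of the $h_{W\cup(T\setminus X)}$,
$S\subset W\subset X$, with coefficients bounded by $C$. Summing over $S$,
\[
\|(D_TG)\eta\|\le C\sum_{X\ni y_T}|J_X|\sum_{\emptyset\ne W\subset X}
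p_W\|h_{W\cup(T\setminus X)}\eta\| .
\]
With $S'=W\cup(T\setminus X)$ we have $p_W\le(2kp_{S'})^{1/2}$. The right side
is therefore bounded by a matrix, indexed by $(T,S')$ with $|S'|\le k$, applied
to the vector $(p_{S'}^{1/2}\|h_{S'}\eta\|)_{S'}$. Its row sums are at most
$C$. Given $S'$, the set $X$ has to meet $S'$, and such sets have total weight
at most $k$. Once $X$ is chosen, $W=S'\cap X$ and $T\setminus X=S'\setminus X$
are determined, and there are at most $2^k$ choices for $T\cap X$. Thus the
Schur norm is at most $C$.

(ii) We have $\sum_T\|h_{S\cup T}\|\le2^k$. By \eqref{der} and the
Cauchy--Schwarz inequality,
$\|\delta(h_S)\eta\|^2\le C\sum_T\|h_{S\cup T}\|\,\|h_T\eta\|^2$. For any
$y\in T$,
\[
\sum_Sp_S\|h_{S\cup T}\|\le2^k\sum_{X\ni y}|J_X|p_X=2^k(\kappa p)_y\le Cp_T .
\]
Hence
\begin{equation}\label{freq}
\sum_Sp_S\|\delta(h_S)\eta\|^2\le C\|\eta\|_G^2 .
\end{equation}
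As $\delta(G)=\sum_Sp_S\{\delta(h_S),h_S\}$, this proves (ii).

(iii) We have $\delta^2(\g_x)=-2i(\delta(\g_x)h_x+\g_x\delta(h_x))$ and
$\|\delta(\g_x)\|\le2$. So \eqref{freq} gives
$\sum_xp_x|\delta^2(\g_x)|^2\le CG$. By (ii), $\pm\delta(G)\le CG$, whence
$\tau_s(G)\le e^{C|s|}G$.
\end{proof}

\section{states}
\label{states}

Let $\f$ be an even KMS state at inverse temperature $\beta$. We identify $\ca$
with its GNS image on $\ch$, write $\Psi$ for the cyclic vector, and put
$M:=\ca''$. The dynamics and the parity extend to $M$. They are implemented by
$e^{isL}$ and by a symmetry $\Pi$, both of which fix $\Psi$. The modular
operator is $e^{-\beta L}$, and $\cj$ denotes the modular conjugation.

The operator $b_x':=\cj\tau_{i\beta/2}(b_x)\cj\in M'$ anticommutes with $\Pi$
and satisfies $b_x'\Psi=b_x\Psi$. Put
\[
A_x:=b_x-b_x'\Pi .
\]
Then $A_x\Psi=0$. Moreover, $[A_x,a]=[b_x,a]$ for even $a\in M$, and
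$\{A_x,a\}=\{b_x,a\}$ for odd $a\in M$.

\begin{lem}\label{div}
For vectors $v_x\in\ch$,
\[
\Big\|\sum_xA_x^*v_x\Big\|^2\le C_\eps\sum_x\|v_x\|^2+\sum_{x,y}\|A_yv_x\|^2 .
\]
The series on the left converges whenever the right side is finite.
\end{lem}

\begin{proof}
It suffices to consider finite families. The left side equals
\[
\sum_{x,y}\langle v_x,\{A_x,A_y^*\}v_y\rangle-
\sum_{x,y}\langle A_yv_x,A_xv_y\rangle .
\]
Since $\{A_x,A_y^*\}=\{b_x,b_y\}+\{b_x',(b_y')^*\}$, the first sum is bounded
by Corollary \ref{smooth}. For the second, use the Cauchy--Schwarz inequality.
\end{proof}

For $0<t\le1$ put
\[
R_t:=(1+tG)^{-1},\qquad \xi=\xi_t:=R_t\Psi,\qquad e=e(t):=\|\xi_t\|_G^2 .
\]
We have $\|G^{1/2}R_t\|\le t^{-1/2}$, so that $te\le1$. Since
$[\g_y,R_t]=-2tR_t\g_y(D_yG)R_t$, Lemma \ref{G}(i) yields
\begin{equation}\label{gR}
\|[\g_y,R_t]\|\le C\sqrt t,\qquad \|G^{1/2}[\g_y,R_t]\|\le C .
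\end{equation}
Similarly, $A_y\xi=-tR_t[b_y,G]\xi$. Corollary \ref{smooth} and Lemma
\ref{G}(i) give $\sum_y\|[b_y,G]\xi\|^2\le Ce$, and so
\begin{equation}\label{Axi}
\sum_y\|A_y\xi\|^2\le Ct^2e,\qquad \sum_y\|A_y\xi\|_G^2\le Cte .
\end{equation}
Let $w_{S,x}:=[\g_x,h_S]=2\g_xh_{S\cup\{x\}}$. This element is odd, and
\[
A_yw_{S,x}\xi=2\{b_y,\g_x\}h_{S\cup\{x\}}\xi
-2\g_x[b_y,h_{S\cup\{x\}}]\xi-w_{S,x}A_y\xi .
\]
We estimate the first two terms by Corollary \ref{smooth} and \eqref{union},
and the third by \eqref{union} and \eqref{Axi}. The result is
\begin{equation}\label{hess}
\sum_{S,x}p_S\Big(\|w_{S,x}\xi\|^2+\sum_y\|A_yw_{S,x}\xi\|^2\Big)
\le C_\eps e .
\end{equation}

In the next proposition, the lower bound in (i) is the reverse Poincar\'e
inequality, and (iii) is the integration by parts.

\begin{prop}\label{ibp}
Put $v_x:=\delta(\g_x)\xi_t$. There is $t_*\in(0,1]$, depending only on $k$ and
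$\beta_0$, such that for $0<t\le t_*$:
\begin{itemize}
\item[(i)] $ce\le\sum_xp_x\|v_x\|^2\le4e$;
\item[(ii)] $\sum_xp_x\|Lv_x\|^2\le Ce$;
\item[(iii)] $\big|\sum_xp_x\langle v_x,[b_x,a]\xi_t\rangle\big|
\le C_\eps\|a\|\sqrt e$ for all $a\in M_+$.
\end{itemize}
\end{prop}

\begin{proof}
(i) We may assume $e>0$. Define $\nu_j\ge0$ by
$\nu_j^2e=\sum_{|S|=j}p_S\|h_S\xi\|^2$. Then $\sum_{j=1}^k\nu_j^2=1$ and
$\sum_xp_x\|v_x\|^2=4\nu_1^2e$. Put $\zeta_S:=\sum_xA_x^*w_{S,x}\xi$. By Lemma
\ref{div} and \eqref{hess}, $\sum_Sp_S\|\zeta_S\|^2\le C_\eps e$. Since
$w_{S,x}=[\g_x-b_x,h_S]+[A_x,h_S]$,
\[
\sum_x\|w_{S,x}\xi\|^2=\sum_x\langle w_{S,x}\xi,[\g_x-b_x,h_S]\xi\rangle
+\langle\zeta_S,h_S\xi\rangle-\sum_x\langle w_{S,x}\xi,h_SA_x\xi\rangle .
\]
Multiply by $p_S$ and sum over $|S|=j$. The left side is at least
$4\nu_{j+1}^2e$, because $\sum_{x\in S'}p_{S'\setminus\{x\}}=jp_{S'}$ when
$|S'|=j+1$. By Corollary \ref{smooth}, \eqref{union} and \eqref{Axi}, the three
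terms on the right are bounded by $C\eps e$, $C_\eps\nu_je$ and $C\sqrt t\,e$.
Thus
\[
\nu_{j+1}^2\le C(\eps+\sqrt t)+C_\eps\nu_j\qquad(1\le j<k,\ 0<\eps\le1).
\]
Consider any sequence of solutions $(t,\nu_1,\dots,\nu_k)$ of these numerical
inequalities with $t\to0$ and $\nu_1\to0$. As $\eps$ is arbitrary, we get
successively $\nu_2\to0,\dots,\nu_k\to0$. This is incompatible with
$\sum\nu_j^2=1$. Hence $\nu_1\ge c$ for $t\le t_*$, with $c$ and $t_*$ depending
only on $k$ and $\beta_0$.

(ii) We have $iLv_x=\delta^2(\g_x)\xi+\delta(\g_x)\delta(R_t)\Psi$. The first
term is controlled by Lemma \ref{G}(iii). From
$\delta(R_t)=-tR_t\delta(G)R_t$, Lemma \ref{G}(ii) and $\|tGR_t\|\le1$, we get
\begin{equation}\label{dR}
\|\delta(R_t)\|\le C,\qquad \|\delta(R_t)\Psi\|_G\le C\sqrt e .
\end{equation}
The second bound controls the second term, by \eqref{der}.

(iii) Since $v_x=-iw_{\{x\},x}\xi$ and $p_x\le2$, Lemma \ref{div} and
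\eqref{hess} show that $\zeta:=\sum_xp_xA_x^*v_x$ has norm at most
$C_\eps\sqrt e$. The sum in (iii) equals
\[
\langle\zeta,a\xi\rangle-\sum_xp_x\langle v_x,aA_x\xi\rangle .
\]
By \eqref{Axi}, the last term is bounded by $C\|a\|te\le C\|a\|\sqrt e$.
\end{proof}

\section{spectral properties of the flow of weights}
\label{spectral}

We keep the notation of Section \ref{states}. The crossed product
$N=M\rtimes_\tau\br$ acts on $L^2(\br,\ch)$. It is generated by the translations
and by the operators $(\pi(a)\zeta)(s)=\tau_{-s}(a)\zeta(s)$, $a\in M$. Let
$\cz$ be its center and $\hat\tau$ the dual action. As the modular group is
$\tau_{-\beta s}$, the system $(\cz,\hat\tau)$ is the flow of weights of $M$
with a rescaled parameter. We use the following fact
\cite{CT}, \cite[Chapter XII]{T}: if $M$ is a factor and $\hat\tau_\ell$ is
trivial on $\cz$ for some $\ell>0$, then $M$ is of type $\ty{III}_\lambda$ with
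$e^{-|\beta|\ell}\le\lambda\le1$.

An element $z\in\cz$ belongs to $M\overline\otimes B(L^2(\br))$ and commutes
with the translations. If we write $\zeta(s)=\int e^{-irs}\phi(r)\,dr$, it
therefore acts on $\phi$ as multiplication by a bounded function
$r\mapsto z(r)\in M$. The dual action translates this function. The unitaries
$\zeta\mapsto e^{isL}\zeta(\,\cdot+s)$ commute with $N$, so the values $z(r)$
are $\tau$--invariant.

We call $z\in\cz$ \emph{regular} if it is the convolution of an element of
$\cz$ with a Schwartz function whose Fourier transform is supported in
$[-1,1]$. Then $z(r)$ is entire, $\|z(r+iq)\|\le e^{|q|}\|z\|$, and the
derivatives $z',z''$ are regular too. For a scalar or $M$--valued Schwartz
function $u$, put
\[
\check u(s):=\frac1{2\pi}\int e^{-irs}u(r)\,dr,\qquad
\tau[u](a):=\int\check u(s)\tau_s(a)\,ds .
\]

\begin{lem}\label{center}
Let $z$ be regular.
\begin{itemize}
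\item[(i)] $\tau[u](a)z(0)=\tau[uz](a)$ for scalar $u$ and $a\in M$.
\item[(ii)] $\|(z(0)-\cj z(0)^*\cj)\eta\|\le\|z'\|\,\|L\eta\|$ for $\eta$ in the
domain of $L$.
\item[(iii)] For all $\eta\in\ch$,
\[
\Big(\sum_xp_x\big\|\big([b_x,z(0)]+iz'(0)\delta(\g_x)\big)\eta\big\|^2
\Big)^{1/2}\le\big(C\eps\|z'\|+C_\eps\|z''\|\big)\|\eta\|_G .
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) Take matrix elements of $\pi(a)z=z\pi(a)$ between the scalar Schwartz
functions $\bar u$ and $\phi$ of the variable $r$. This gives
\[
\int\check u(s)\tau_s(a)\Big(\int e^{irs}\phi(r)z(r)\,dr\Big)ds
=\int(uz)^\vee(s)\tau_s(a)\Big(\int e^{irs}\phi(r)\,dr\Big)ds .
\]
Now let $\phi$ run through an approximate identity at $0$.

(ii) The $z(r)$ commute with the spectral measure $E$ of $L$ and depend
uniformly continuously on $r$. So $z(L):=\int z(r)E(dr)$ exists as a norm limit
of Riemann sums, and $\|(z(L)-z(0))\eta\|\le\|z'\|\|L\eta\|$. The operator
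$\rho=\cj z(0)^*\cj\in M'$ satisfies $\rho\Psi=z(0)\Psi$, since $z(0)$ is
$\tau$--invariant. Applying (i) to $\Psi$, we get
$\rho\,u(L)a\Psi=z(L)u(L)a\Psi$. Thus $\rho=z(L)$.

(iii) Take $u(r)=e^{-\eps^2r^2/2}$, so that $b_x=\tau[u](\g_x)$. Write
\[
z(r)=z(0)+rz'(0)+r^2m(r),\qquad m(r)=\int_0^1(1-w)z''(wr)\,dw .
\]
Multiplying the function by $r$ in $\tau[\,\cdot\,](a)$ amounts to replacing $a$
by $-i\delta(a)$. So (i) gives
\[
[b_x,z(0)]=-iz'(0)\,\tau[u](\delta(\g_x))-\tau[um](\delta^2(\g_x)).
\]
We have
$\tau[u](\delta(\g_x))-\delta(\g_x)
=\int f_\eps(s)\int_0^s\tau_{s'}(\delta^2(\g_x))\,ds'\,ds$.
By Lemma \ref{G}(iii) and Minkowski's inequality, this difference contributes
at most $C\eps\|z'\|\|\eta\|_G$. Next, $\|m(r+iq)\|\le e^{|q|}\|z''\|$. Shifting
the contour, we obtain $\|(um)^\vee(s)\|\le C_{\eps,q}\|z''\|e^{-q|s|}$ for
every $q>0$. Choose $q$ larger than the growth rate in Lemma \ref{G}(iii). The
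term $\tau[um](\delta^2(\g_x))$ then contributes at most
$C_\eps\|z''\|\|\eta\|_G$.
\end{proof}

For the rest of this section we make two assumptions:
\begin{gather}
\text{the even part of the center of $M$ is $\bc1$,}\label{H1}\\
\text{for each $t\in(0,1]$ there is a finite set $V$ such that
$\f(R_t)\le\tfrac12$.}\label{H2}
\end{gather}
The parity acts on $N$ as $\Theta\otimes\mathrm{id}$, and commutes with
$\hat\tau$.

\begin{prop}\label{key}
Every regular $z\in\cz_+$ satisfies, for all $\eps\in(0,1]$,
\[
\f(|z'(0)|)\le C\eps\|z'\|+C_\eps\|z''\| .
\]
\end{prop}

\begin{proof}
Let $t_n\to0$ with $t_n\le t_*$. For each $n$ choose $V$ according to
\eqref{H2} for $t=t_n$; the objects $p$, $G$, $R_t$, $e$ now depend on $n$.
Since $\frac d{dt}R_t=-GR_t^2$,
\begin{equation}\label{mass}
\frac12\le\int_0^{t_n}e(t)\,dt=1-\f(R_{t_n})\le1,\qquad
\int_0^{t_n}\sqrt{e(t)}\,dt\le\sqrt{t_n}.
\end{equation}
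Define $Y_n:\ch\to L^2((0,t_n)\times I,\ch)$ by
\[
(Y_n\eta)(t,x):=\sqrt{p_x}\,\delta(\g_x)R_t\eta .
\]
Operators on $\ch$ act pointwise on the target space. We have $\|Y_n\|\le2$,
and $\|Y_n\Psi\|^2\ge c/2$ by Proposition \ref{ibp}(i). Furthermore,
\[
\{\g_y,\delta(\g_x)R_t\}=\{\g_y,\delta(\g_x)\}R_t-\delta(\g_x)[\g_y,R_t],
\qquad \|\{\g_y,\delta(\g_x)\}\|\le4\kappa(x,y).
\]
Together with \eqref{gR}, this gives $\|\g_yY_n+Y_n\g_y\|\le C\sqrt{t_n}$.
Consequently $\|aY_n-Y_na\|\to0$ for even local $a$, and $Y_n^*Y_n\in M_+$
asymptotically commutes with $\ca$. By \eqref{H1}, a subsequence of $Y_n^*Y_n$
converges weakly to a scalar $\alpha\ge c/2$.

Fix an even local $a$ with $\|a\|\le1$, and apply Proposition \ref{ibp}(iii) to
$az(0)$. Since $\sum_x\|[b_x,a]\|<\infty$ by Corollary \ref{smooth}, we get
\[
\Big|\sum_xp_x\langle v_x,a[b_x,z(0)]\xi_t\rangle\Big|\le K\sqrt{e(t)},
\]
where $K$ depends on $a,z,\eps$, but not on $n$ or $t$. Lemma \ref{center}(iii)
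allows us to replace $[b_x,z(0)]\xi_t$ by $-iz'(0)v_x$. Lemma \ref{center}(ii)
for $z'$, together with Proposition \ref{ibp}(ii), allows us to replace
$z'(0)v_x$ by $\rho v_x$, where $\rho:=\cj z'(0)^*\cj\in M'$. Thus
\[
\Big|\sum_xp_x\langle v_x,a\rho v_x\rangle\Big|
\le K\sqrt{e(t)}+\big(C\eps\|z'\|+C_\eps\|z''\|\big)e(t).
\]
The integral of the sum on the left over $(0,t_n)$ is
$\langle Y_n\Psi,aY_n\rho\Psi\rangle$. Along our subsequence, it tends to
$\alpha\f(az'(0))$. By \eqref{mass},
\[
\alpha\,|\f(az'(0))|\le C\eps\|z'\|+C_\eps\|z''\| .
\]
By the Kaplansky density theorem this holds on the whole unit ball of $M_+$.
The polar decomposition of $z'(0)\in M_+$ finishes the proof.
\end{proof}

\begin{thm}\label{period}
Under the assumptions \eqref{H1} and \eqref{H2}, there is $\ell$ with
$0<\ell\le C$ such that $\hat\tau_\ell$ is trivial on $\cz$.
\end{thm}

\begin{proof}
The fixed point algebra of $\hat\tau$ in $N$ is $\pi(M)$, so the flow on
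$\cz_+$ is ergodic by \eqref{H1}. Suppose that it has no period in
$(0,\ell_0)$. Then it is isomorphic to a flow built under a ceiling function
which is at least $\ell_0$. This is clear for a transitive flow. A properly
ergodic flow is built under a function bounded away from zero, over an
aperiodic base \cite[\S XII.3]{T}, and it suffices to induce the base on a set
with long return times.

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and
$\chi=1$ on $[1,\infty)$. On a column of height $h\ge\ell_0$, with coordinate
$r\in[0,h)$, put
\[
z_0:=\exp i\big(r/\ell_0+\vartheta\chi(r/\ell_0)\big),
\]
where $\vartheta\in[0,2\pi)$ is determined by $h/\ell_0+\vartheta\in2\pi\bz$.
This defines a unitary in $\cz_+$ which is smooth along the orbits, with
$1/\ell_0\le|z_0'|\le C/\ell_0$ and $|z_0''|\le C/\ell_0^2$. Convolve $z_0$ with
a fixed Schwartz function of integral $1$ whose Fourier transform is supported
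in $[-1,1]$. We obtain a regular $z\in\cz_+$ with
\[
\|z'\|\le C/\ell_0,\qquad\|z''\|\le C/\ell_0^2,\qquad
\|z'-z_0'\|\le C/\ell_0^2 .
\]
For large $\ell_0$ it follows that $|z'(r)|\ge1/(2\ell_0)$ for almost all $r$,
hence for $r=0$ by continuity. Proposition \ref{key} gives
$\frac12\le C\eps+C_\eps/\ell_0$. Choosing $\eps$ small, we get $\ell_0\le C$.

So $\hat\tau_\ell$ is trivial on $\cz_+$ for some $\ell\in(0,C]$. Let
$z\in\cz$ be odd and selfadjoint, and put $z_j=\hat\tau_{j\ell}(z)$. The
elements $z^2$ and $zz_1$ are even, so $z^2=z_1^2=z_2^2$ and $z_1(z_2-z)=0$.
The three elements have the same support, and hence $z_2=z$. Thus
$\hat\tau_{2\ell}$ is trivial on all of $\cz$.
\end{proof}

\section{the type of the von Neumann algebras generated by temperature states}
\label{types}

In a given representation of $\ca$, put
\[
\cd:=\Big\{\eta\ \Big|\ \sum_S\|h_S\eta\|^2<\infty\Big\}.
\]
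We first keep the normalization $g\le1$ and consider an even KMS state
satisfying \eqref{H1}. Let $V_n\uparrow I$, and write $G_n$, $R_{n,t}$ for the
corresponding operators. The sequence $G_n$ increases, and $\cd$ is the set of
vectors on which the associated forms stay bounded. By the monotone convergence
theorem for forms \cite{Si}, the strong limit
\begin{equation}\label{Q}
Q:=\lim_{t\downarrow0}\lim_{n\to\infty}R_{n,t}
\end{equation}
is the projection onto $\overline\cd$. The inner limit is decreasing and the
outer one increasing. The projection $Q\in M$ is even, and it is central by
\eqref{gR}. Hence $Q=0$ or $Q=1$. If $Q=0$, then \eqref{H2} holds. The other
case is settled by the following

\begin{prop}\label{finite}
If $Q=1$, then $\f$ is quasi--equivalent to $\tr$.
\end{prop}

\begin{proof}
We use these facts from the perturbation theory of KMS states \cite{A2,DJP}.
The vector $\Psi_n:=e^{-(\beta L+G_n)/2}\Psi$ is cyclic and separating, and lies
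in the natural cone of $\Psi$. Its modular operator satisfies
$-\log\Delta_n=\beta L+G_n-\cj G_n\cj$. With $Z_n=\|\Psi_n\|^2$, the positivity
of the relative entropy reads
$\langle\Psi_n,G_n\Psi_n\rangle\le-Z_n\log Z_n$. As $G_n\ge0$, it follows that
$\|\Psi_n\|\le1$ and $\|\Psi_n\|_{G_n}\le1$.

Choose $t$ such that $\f(1-R_{n,t})\le1/16$ for all $n$. Then
$\|\Psi-R_{n,t}\Psi\|\le1/4$. By \eqref{dR},
$\|(\beta L+G_n)R_{n,t}\Psi\|\le K:=C+1/t$. So the spectral projection of
$\beta L+G_n$ for the complement of $[-4K,4K]$ maps $\Psi$ to a vector of norm
at most $1/2$. Therefore $\langle\Psi,\Psi_n\rangle\ge\frac34e^{-2K}$, and a
subsequence of $\Psi_n$ converges weakly to a nonzero vector $\eta$ of the cone.

The spectral measure $\mu$ of $\log\Delta_n$ in the vector $\g_x\Psi_n$
satisfies $d\mu(-q)=e^qd\mu(q)$. Hence
\[
\|(\g_x-\cj\g_x\cj)\Psi_n\|^2=\int(1-e^{q/2})^2d\mu
=2\int_{q<0}(1-e^{q/2})^2d\mu\le\int q^2d\mu .
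\]
The last integral equals $\|(i\beta\delta(\g_x)+[\g_x,G_n])\Psi_n\|^2$. By
\eqref{der} and Lemma \ref{G}(i), its sum over $x\in V_n$ is at most
$C\|\Psi_n\|_{G_n}^2\le C$. Put $U_x:=\g_x\cj\g_x\cj$. By weak lower
semicontinuity, $\sum_{x\in I}\|\eta-U_x\eta\|^2<\infty$.

The $U_x$ are commuting symmetries which preserve the cone. Let
$P_x=(1+U_x)/2$. For a large finite set $\Lambda$, the vector
$\eta'=\prod_{x\notin\Lambda}P_x\eta$ of the cone is nonzero, since
$\|\eta-\eta'\|^2\le\sum_{x\notin\Lambda}\|(1-P_x)\eta\|^2$. The vector
$\eta''=\prod_{x\in\Lambda}P_x\eta'$ dominates $2^{-|\Lambda|}\eta'$ in the
cone, so it is nonzero as well. It is fixed by every $U_x$. Its normalized
vector state is then invariant under every $\Ad\g_x$. As each nontrivial
monomial anticommutes with some $\g_x$, this state is $\tr$ on $\ca$.

Thus $\tr$ extends to a normal even tracial state of $M$. Its support is an even
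central projection, and equals $1$ by \eqref{H1}.
\end{proof}

We now drop the normalization of $g$.

\begin{thm}\label{main}
Let the couplings have degree at most $k$ and satisfy \eqref{hyp}. Let $\f$ be a
factorial KMS state at inverse temperature $\beta\ne0$. Then exactly one of the
following holds in the GNS representation of $\f$.
\begin{itemize}
\item[(i)] $\cd$ is dense, $\f$ is quasi--equivalent to $\tr$, and
$\pi_\f(\ca)''$ is the hyperfinite $\ty{II}_1$ factor.
\item[(ii)] $\cd=\{0\}$, and $\pi_\f(\ca)''$ is the injective factor of type
$\ty{III}_\lambda$, where
\[
e^{-C|\beta|g_\infty}\le\lambda\le1 .
\]
\end{itemize}
The constant $C$ depends only on $k$ and on an upper bound for $|\beta|g$. If
$\sum_XJ_X^2=\infty$, then {\rm(ii)} holds.
\end{thm}

\begin{proof}
If $g=0$, then $\f=\tr$. Otherwise, replace $(J,\beta)$ by $(J/g,\beta g)$. The
factorial KMS states $\f$ and $\f\circ\Theta$ are equal or disjoint
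\cite[Theorem 5.3.30]{BR}. Their average is therefore an even KMS state which
satisfies \eqref{H1}, and its algebra $M$ has $\pi_\f(\ca)''$ as a direct
summand. If $Q=1$, Proposition \ref{finite} gives (i). If $Q=0$, Theorem
\ref{period} shows that $\pi_\f(\ca)''$ is of type $\ty{III}_\lambda$ with
$|\log\lambda|\le C|\beta|g$, in the original units. This factor is injective
because $\ca$ is AF, so it is determined by $\lambda$ \cite{C2,Ha}.

To replace $g$ by $g_\infty$, delete the couplings $J_X$ for which $X$ meets a
finite set $\Lambda$. This perturbs the dynamics by a selfadjoint element of
$\ca$. The new dynamics has a KMS state at the same temperature which generates
the same factor \cite[Corollary 5.4.5]{BR}. Hence
$|\log\lambda|\le C|\beta|\sup_{x\notin\Lambda}g_x$ for every $\Lambda$.

Finally, let $\sum J_X^2=\infty$. Then
$\tr(G_n)\ge\sum_{x\in V_n}\tr(h_x^2)\to\infty$. The monomials are orthonormal
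for $\tr$, so Lemma \ref{G}(i) gives
\[
\tr(G_n^2)-\tr(G_n)^2\le\sum_y\tr\big((D_yG_n)^2\big)\le C\tr(G_n).
\]
By Chebyshev's inequality, $\tr(R_{n,t})\to0$ for every $t>0$. In case (i) the
trace is normal on $M$ and $Q=1$, which contradicts \eqref{Q}.
\end{proof}

Since the central decomposition of a KMS state consists of factorial KMS
states, we obtain

\begin{cor}\label{all}
For couplings as in Theorem \ref{main}, no KMS state at $\beta\neq0$ has a
component of type $\ty{I}$, $\ty{II}_\infty$ or $\ty{III}_0$. If
$\sum J_X^2=\infty$, only factors of type $\ty{III}_\lambda$,
$0<\lambda\le1$, occur. If in addition $g_\infty=0$, only the type
$\ty{III}_1$ occurs.
\end{cor}

The same conclusions on the type hold for spin $\frac12$ systems, with Pauli
strings of bounded length in place of the $\g_X$. Indeed, attach four Majorana
operators $\g_1,\dots,\g_4$ to each site. The bilinears in $\g_1,\g_2,\g_3$
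generate the spin algebra, while the elements $i\g_1\g_2\g_3$ and $\g_4$
generate a commuting copy of the CAR algebra. It remains to apply Theorem
\ref{main} to $\f\otimes\tr$.

In general, Theorem \ref{main} bounds $\lambda$ without computing it. For
stationary disorder it can be computed, in the full generality of \cite{BF2}.
Let now $\ca$ be any simple, separable, unital $C^*$--algebra with a grading
$\Theta$. Let $\alpha$ be an even action of $\bz^d$ on $\ca$ such that, for
homogeneous $a,b$, the graded commutator of $\alpha_x(a)$ and $b$ tends to zero
in norm as $x\to\infty$. Let $T$ be a measure preserving action of $\bz^d$ on a
probability space $(\Omega,\mu)$. Finally, let $\tau^\omega$ be even strongly
continuous one parameter groups, such that $\omega\mapsto\tau_s^\omega(a)$ is
measurable and $\tau_s^{T_x\omega}\alpha_x=\alpha_x\tau_s^\omega$. We write
$\spec$ for the Arveson spectrum. The next proof adapts the central sequence
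argument of \cite{St,A1,HL}, with recurrence in place of invariance.

\begin{thm}\label{stat}
For almost every $\omega$ the following holds. For every $\beta\ne0$ and every
factorial $\beta$--KMS state $\f$ of $\tau^\omega$, the Connes spectrum of
$\tau^\omega$ on $\pi_\f(\ca)''$ equals $\spec(\tau^\omega)$. Thus, if
$\tau^\omega$ is nontrivial, either $\spec(\tau^\omega)=\br$ and $\f$ is of type
$\ty{III}_1$, or $\spec(\tau^\omega)=q\bz$ with $q>0$ and $\f$ is of type
$\ty{III}_\lambda$ with $\lambda=e^{-|\beta|q}$. If $T$ is ergodic, the type
depends neither on $\f$ nor on $\omega$.
\end{thm}

\begin{proof}
The one parameter groups on $\ca$ form a separable metrizable space for
pointwise norm convergence, uniformly on compact time intervals. By Poincar\'e
recurrence, for almost every $\omega$ there are $x_n\to\infty$ with
$\tau^{T_{-x_n}\omega}\to\tau^\omega$. Fix such an $\omega$, and put
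$\tau=\tau^\omega$, $\alpha_n=\alpha_{x_n}$. Then
$\|\tau_s\alpha_n(a)-\alpha_n\tau_s(a)\|\to0$ for all $s$ and $a$.

Let $\f$ be a factorial KMS state, with $M,\Psi,\cj$ as before. Passing to a
subsequence, we may assume $\f\circ\alpha_n\to\psi$. The state $\psi$ is KMS for
$\tau$ \cite[Proposition 5.3.25]{BR}. Since $\ca$ is simple, $\f$ and $\psi$ are
faithful.

Let $a\ne0$ be homogeneous, with compact Arveson spectrum. Choose
$u\in C_c^\infty(\br)$ equal to $1$ near this spectrum, and put
$a_n:=\tau[u](\alpha_n(a))$. Then $\|a_n-\alpha_n(a)\|\to0$, and the operators
$a_n':=\cj\tau_{i\beta/2}(a_n^*)\cj\in M'$ are uniformly bounded, with
$a_n'\Psi=a_n\Psi$. We record three properties.
\begin{itemize}
\item[(a)] $\|a_n\eta\|^2\to\psi(a^*a)\|\eta\|^2$ for all $\eta$. Indeed,
$a_n^*a_n$ asymptotically commutes with $\ca$, and $M$ is a factor.
\item[(b)] $\liminf\|ba_n\|>0$ for every homogeneous $b\in\ca\setminus\{0\}$.
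Indeed, $\|ba_n\Psi\|=\|a_nb\Psi\|+o(1)$.
\item[(c)] $[m,a_n]\to0$ strongly, provided that $a$ is even and $m\in M$, or
that $m\in(\ca_+)''$. Indeed, $\Psi$ is separating, and
$\|[m-b,a_n]\Psi\|\le(\|a_n\|+\|a_n'\|)\|(m-b)\Psi\|$. This reduces the claim to
$m\in\ca$ or $m\in\ca_+$, respectively.
\end{itemize}

Let $\Gamma$ be the Connes spectrum, and $\Sigma_\pm$ the spectrum of $\tau$ on
$\ca_\pm$. Then $\Gamma$ is a closed subgroup of $\br$ contained in
$\spec(\tau)=\Sigma_+\cup\Sigma_-$. If $a$ is even and $P\ne0$ is a
$\tau$--invariant projection in $M$, then $Pa_nP\ne0$ for large $n$, by (a) and
(c). The spectrum of $Pa_nP$ lies in the support of $u$, which can be taken in
any neighborhood of a given point of $\Sigma_+$. Hence
$\Sigma_+\subset\Gamma$. If $a$ is odd, then $aa_n$ is even, and nonzero for
large $n$ by (b). Hence $2\Sigma_-\subset\Sigma_+$. This proves
$\Gamma=\spec(\tau)$ when $\Gamma$ is $\{0\}$ or $\br$.

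Suppose $\Gamma=q\bz$ with $q>0$. Then $M$ is of type $\ty{III}_\lambda$ with
$\lambda=e^{-|\beta|q}$, and $\rho:=\tau_{2\pi/q}$ equals $\Ad U$ for a unitary
$U\in M$ \cite{C1}. By the above, $\rho$ is trivial on $\ca_+$ and
$\rho^2=\mathrm{id}$. Assume $\rho\ne\mathrm{id}$. Then there is an odd
$a\ne0$ with compact spectrum such that $\rho(a)=-a$, and so
$\|\rho(a_n)+a_n\|\to0$. For odd $b$ we have $\rho(ba_n)=ba_n$, whence
$\|(\rho(b)+b)a_n\|\to0$. By (b), $\rho(b)=-b$. Thus $\rho=\Theta$ on $\ca$.

Now $U$ is fixed by $\Ad U$, so it lies in $(\ca_+)''$. By (c),
$2a_nU=[a_n,U]\to0$ strongly, which contradicts (a). Therefore
$\rho=\mathrm{id}$, that is, $\spec(\tau)\subset q\bz=\Gamma$.

If $T$ is ergodic, then $\spec(\tau^\omega)$ is almost surely constant by
\cite[Theorem 5.1]{BF2}. This gives the last assertion.
\end{proof}

\section{some concrete fermionic models}
\label{examples}

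We write $n_j=a_j^*a_j$ and $s_j=2n_j-1=i\g_{j,1}\g_{j,2}$. Additive constants
in the Hamiltonians are disregarded.

\subsection{The disordered Hubbard model}
As in \cite[Section 7]{BF2}, consider
\[
H=\sum_{\{i,j\}:\,|i-j|=1}\big(t_{ij}(a_i^*a_j+a_j^*a_i)+U_{ij}n_in_j\big)
\]
on $\bz^d$, where the pairs $(t_{ij},U_{ij})$ are real, bounded, independent and
identically distributed. Suppose that some $t\ne0$ lies in the support of
$t_{ij}$. The Fock vacuum is invariant, and on the one particle space the
dynamics is generated by the matrix $(t_{ij})$. The spectrum of this matrix is
therefore contained in $\spec(\tau^\omega)$. Almost surely there are
arbitrarily large boxes on which all the $t_{ij}$ are arbitrarily close to $t$.
By Weyl's criterion, that spectrum contains $[-2d|t|,2d|t|]$. Theorem
\ref{stat} shows that, almost surely, every pure phase at every $\beta\ne0$
generates the injective $\ty{III}_1$ factor.

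\subsection{Non stationary long range couplings}
On $\bz^d$, let
\[
H=\sum_{\{i,j\}:\,i\ne j}
\frac{t_{ij}(a_i^*a_j+a_j^*a_i)+U_{ij}s_is_j}
{(1+|i|+|j|)^{\sigma}\,|i-j|^{\nu}},\qquad \nu>d,\quad0\le\sigma\le d/2,
\]
with any $t_{ij}\in[-1,1]$ and any signs $U_{ij}=\pm1$. Then $g<\infty$ and
$\sum J_X^2=\infty$. By Corollary \ref{all}, every pure phase at $\beta\ne0$ is
of type $\ty{III}_\lambda$ with $\lambda>0$. If $\sigma>0$, then $g_\infty=0$
and $\lambda=1$. There is no exceptional set of couplings.

\subsection{A change of type with the temperature}
Divide the sites into blocks $B_n$ of size $N_n=2^n$, and put
\[
m_n=\frac1{N_n}\sum_{j\in B_n}s_j,\qquad H=-\sum_nN_nm_n^4 .
\]
Here $k=8$ and $g\le4$. The product $\f$ of the Gibbs states of the blocks is a
factorial KMS state. Its densities with respect to $\tr$ are
$\rho_n=e^{\beta N_nm_n^4}/Z_n$, where
$Z_n\ge\max(1,2^{-N_n}e^{\beta N_n})$ for $\beta>0$.

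Let $0<\beta\le1/8$. Since $\tr e^{wN_nm_n^2}\le(1-2w)^{-1/2}$ for
$0\le w<1/2$,
\[
\tr(\rho_n^2)\le1+\frac1{4N_n}\tr\big((N_nm_n^2)^2e^{N_nm_n^2/4}\big)
=1+O(2^{-n}).
\]
The products $\rho_1\cdots\rho_n$ are thus bounded in $L^2(\tr)$, and $\f$ is
of type $\ty{II}_1$.

Let $\beta\ge1$. The $\f$--probability of $|m_n|\le1/2$ is at most
$2^{N_n}e^{-15\beta N_n/16}$, which tends to zero. But $m_n\to0$ strongly in the
tracial representation. So $\f$ falls under case (ii) of Theorem \ref{main}. In
particular, no condition on the couplings alone can separate the two cases.

\subsection{Sharpness of the bound on the couplings}
Take blocks $B_n$ of sizes $N_n$, energies $E_n\to+\infty$, and
\[
H=\sum_nE_nd_n^*d_n,\qquad d_n=N_n^{-1/2}\sum_{j\in B_n}a_j .
\]
This Hamiltonian has $k=2$ and generates a quasi--free dynamics. In the $n$--th
block the nonzero couplings have modulus $E_n/(2N_n)$, and $g_x=E_n/2$. If
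$N_n\ge e^{E_n}$, then
\[
\sup_x\sum_{X\ni x}|J_X|^q<\infty\qquad\text{for every }q>1 .
\]
By enlarging the blocks, we can also make $g_x$ diverge as slowly as we wish
along an enumeration of $I$.

The quasi--free KMS state at $\beta=1$ generates the tensor product of the
hyperfinite $\ty{II}_1$ factor with the Araki--Woods factor whose eigenvalue
ratios are $e^{-E_n}$. The latter is of type $\ty{I}_\infty$ if
$\sum e^{-E_n}<\infty$, and of type $\ty{III}$ otherwise \cite{AW}. So the
choice $E_n=n$ gives the type $\ty{II}_\infty$.

Now let $E_n$ take the value $j!$ exactly $\lceil e^{j!}\rceil$ times, for each
$j\ge1$. The factor is then of type $\ty{III}$. If $s\in2\pi\mathbb Q$, then
$e^{isE_n}=1$ for all but finitely many $n$, so $\tau_s$ is inner. Connes'
invariant $T$ is therefore dense in $\br$, which forces the type $\ty{III}_0$
\cite{C1}. Thus Theorem \ref{main} fails, already for free Fermions, if
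\eqref{hyp} is relaxed in either of these two ways.

\end{document}
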